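\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bt}{\mathbf{t}}

\title{\bf Unfaithful specializations of the Gassner representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Gassner representation of the pure braid group on $n\geq5$ strands is shown to have a kernel as soon as its parameters satisfy two multiplicative relations of a simple form. It follows that a specialization can be faithful only if the products of its parameters take exponentially many values. The reflection representation of the Artin group of type $B_4$ is also shown to be unfaithful for every even weight. Explicit elements of the kernels are given. The case of independent parameters is not settled.
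\end{abstract}

\section{Introduction}

The Burau representation of the braid group $B_n$ depends on one parameter. It is faithful for $n\leq3$ \cite{MP}, and a proof for $n=4$ has been given recently in \cite{BBB}. Moody discovered that it has a kernel for large $n$ \cite{Mo}, and the bound was lowered to $n\geq6$ in \cite{LP} and to $n\geq5$ in \cite{Bi}. These results rest on one criterion: if two arcs cannot be made disjoint but their twisted intersection number vanishes, then the commutator of the twists about them is a non-trivial element of the kernel. The same strategy has been applied to other Artin groups in \cite{BQ}. There the type $\widetilde A_3$ is shown to be unfaithful, and other graphs containing neither $A_4$ nor $\widetilde A_3$, including the non-simply-laced ones, are left open.

The Gassner representation \cite{Ga} is defined on the pure braid group $P_n$. It carries one parameter $t_i$ for each strand and gives back the Burau representation when all of them are equal. Whether it is faithful is an old question \cite{Bir}, open for $n\geq5$. Between these two extremes lie all the other specializations of the $t_i$. Some have a kernel for an obvious reason, for instance when $t_1t_2$ is a root of unity other than $1$. The example of \cite{Bi} applies when five parameters coincide, which is a condition of codimension four. It gives no information on a specialization such as $t_i=t^i$.

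\medskip
The goal of this paper is to decide whether faithfulness can be restored by using distinct parameters of moderate degree in a moderate number of variables. The answer is negative. We find kernels along infinitely many subtori of codimension two, and we deduce that the products $\prod_{i\in I}t_i$ must take exponentially many values in any faithful specialization. In particular, a faithful specialization by monomials of bounded degree needs at least of the order of $n/\log n$ variables. The same calculation treats the Artin group of type $B_4$ with unequal parameters, for all even weights.

These results fall short of the original question. Nothing is proved here about independent parameters, nor about type $B_4$ with equal parameters.

The criterion we use is the one of \cite{Mo,LP,Bi}. To apply it, we twist an arc in opposite directions by two commuting generators. The intersection number then has only two terms, and the number of twists can be adjusted so that they cancel.

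The paper is organized as follows. Section \ref{sec:def} fixes the notations and contains the statements, Theorems \ref{thm:tori} and \ref{thm:count}. The case of five strands is computed in Section \ref{sec:five}. Section \ref{sec:n} completes the proofs and treats the type $B_4$ and the Burau representation as examples. Some open questions are collected in Section \ref{sec:persp}.

\section{The Gassner representation and its specializations}\label{sec:def}

For $z$ invertible and $j\in\Z$, let $[j]_z=(1-z^j)/(1-z)$, regarded as a Laurent polynomial in $z$. One has
\begin{equation}\label{eq:neg}
[-j]_z=-z^{-j}[j]_z .
\end{equation}
Products of braids act from right to left, and $[\beta,\beta']=\beta\beta'\beta^{-1}\beta'^{-1}$.

\subsection{Coloured Burau matrices}

Let $R$ be a commutative ring and $\bt=(t_1,\dots,t_n)\in(R^\times)^n$. The group $B_n$ acts on such sequences, the generator $\sigma_i$ exchanging $t_i$ and $t_{i+1}$. We write $d=(d_1,\dots,d_n)$ for a vector of $R^n$ and $e_1,\dots,e_n$ for the standard basis.

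\begin{defi}\label{def:G}
The map $G_\bt(\sigma_i)\in GL_n(R)$ changes only the coordinates $i$ and $i+1$, by
\begin{equation}\label{eq:plus}
(d_i,d_{i+1})\mapsto\bigl(d_{i+1}+(1-t_{i+1})d_i,\ t_{i+1}d_i\bigr).
\end{equation}
It is extended to all braids by $G_\bt(\beta\beta')=G_{\beta'\cdot\bt}(\beta)\,G_\bt(\beta')$. The restriction of $G_\bt$ to $P_n$ is the Gassner representation specialized at $\bt$.
\end{defi}

The extension is well defined. Indeed, for the parameters $(p,q,r)$, both sides of the braid relation send $(A,B,C)$ to $\bigl(C+(1-r)(A+B),\ rB+r(1-q)A,\ qrA\bigr)$. The inverse generator $G_\bt(\sigma_i^{-1})$ acts by
\begin{equation}\label{eq:minus}
(d_i,d_{i+1})\mapsto\bigl(t_i^{-1}d_{i+1},\ d_i+(1-t_i^{-1})d_{i+1}\bigr).
\end{equation}
This is a form of the coloured Burau matrices (see \emph{e.g.}\ \cite{Mor}). The usual matrices of Fox derivatives are obtained in the basis $(1-t_i)e_i$. All our identities are proved over integral domains in which $t_i\neq1$, so they hold in both normalizations.

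\subsection{Main results}

For $I\subseteq\{1,\dots,n\}$, we set $t_I=\prod_{i\in I}t_i$.

\begin{thm}\label{thm:tori}
Let $I_1,\dots,I_5$ be pairwise disjoint non-empty subsets of $\{1,\dots,n\}$ and let $k\geq1$. There is a non-trivial pure braid which lies in the kernel of $G_\bt$ for every $R$ and every $\bt\in(R^\times)^n$ such that
\begin{equation}\label{eq:tori}
t_{I_2}t_{I_3}=t_{I_4}t_{I_5}\qquad\text{and}\qquad t_{I_1}=(t_{I_2}t_{I_3})^k .
\end{equation}
\end{thm}

The relations \eqref{eq:tori} define a subtorus of codimension two. At its generic point, no product $t_I$ with $I\neq\emptyset$ is a root of unity, since \eqref{eq:tori} has solutions in which all the $t_i$ are positive powers of one variable. For example, the theorem applies to $(t^5,t,t^4,t^2,t^3)$. Up to the order of the parameters, which does not affect faithfulness, this is the specialization $t_i=t^i$ on five strands.

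\begin{thm}\label{thm:count}
Let $c=2^{5/3}/3>1.058$. If $G_\bt$ is faithful on $P_n$, then
\begin{equation}\label{eq:count}
\#\bigl\{t_I\ \big|\ I\subseteq\{1,\dots,n\}\bigr\}\ \geq\ \frac{c^{\,n}}{2(n+1)^3}.
\end{equation}
\end{thm}

The two theorems are proved in Sections \ref{sec:five} and \ref{sec:n}. They have the following consequences.

\begin{coro}\label{cor:main}
The representation $G_\bt$ of $P_n$ is not faithful in each of the following cases:
\begin{enumerate}
\item the $t_i$ take at most $r$ different values, and $n\geq2r+4$;
\item the $t_i$ are monomials in $r$ invertible elements, with exponents between $-N$ and $N$, and $2(n+1)^3(2nN+1)^r<c^{\,n}$.
\end{enumerate}
\end{coro}

\begin{proof}
In the first case, either one value occurs six times or two values occur three times each, since otherwise $n\leq5+2(r-1)$. There are thus three disjoint pairs of indices with the same product. Take one pair as $I_1$, split the other two into singletons, and apply Theorem \ref{thm:tori} with $k=1$. In the second case, the left-hand side of \eqref{eq:count} is at most $(2nN+1)^r$.
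\end{proof}

\section{Five strands}\label{sec:five}

In this section $n=5$, the ring $R$ is a field, and the parameters are denoted by
\begin{equation}
\bt=(m,x,y,y',x'),\qquad T=xy,\qquad T'=x'y' .
\end{equation}
For a vector $\xi$ and a linear form $\chi$, the map $d\mapsto\chi(d)\xi$ is written $\xi\otimes\chi$.

\subsection{Twists as pseudo-reflections}

Applying \eqref{eq:plus} twice gives $G_\bt(\sigma_i^2)=1+\alpha_i\otimes\varphi_i$, where
\begin{equation}\label{eq:phi}
\alpha_i=e_i-e_{i+1},\qquad \varphi_i(d)=(1-t_i)d_{i+1}-t_i(1-t_{i+1})d_i .
\end{equation}
Since $\varphi_i(\alpha_i)=t_it_{i+1}-1$, we get for all $l\in\Z$
\begin{equation}\label{eq:power}
G_\bt(\sigma_i^{2l})=1+[l]_{t_it_{i+1}}\,\alpha_i\otimes\varphi_i .
\end{equation}
We will need the values $\varphi_2(\alpha_4)=\varphi_4(\alpha_2)=0$ and
\begin{equation}\label{eq:table}
\varphi_3(\alpha_2)=y(1-y'),\quad \varphi_3(\alpha_4)=1-y,\quad
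\varphi_2(\alpha_3)=1-x,\quad \varphi_4(\alpha_3)=y'(1-x').
\end{equation}

The generators $\sigma_2,\sigma_3,\sigma_4$ are half twists about three sides of a quadrilateral. The fourth side is chosen so that the quadrilateral encloses the first puncture. The corresponding half twist is
\begin{equation}
a=g\,\sigma_4\,g^{-1},\qquad g=\sigma_1^2\sigma_2\sigma_3 .
\end{equation}
Only this formula for $a$ is used below.

\begin{prop}\label{prop:a}
One has $G_\bt(a^2)=1+\alpha\otimes\psi$, where $\alpha=(1-m,\,m,\,0,\,0,\,-1)$ and the form $\psi$ satisfies
\begin{equation}\label{eq:psi}
\psi(\alpha_2)=-\frac{1-x'}{m},\qquad\psi(\alpha_3)=0,\qquad\psi(\alpha_4)=-x'(1-x).
\end{equation}
\end{prop}

\begin{proof}
The sequence $\bt'=g^{-1}\cdot\bt$ is $(m,y,y',x,x')$. By \eqref{eq:phi} for $\bt'$, we have $G_\bt(a^2)=1+\alpha\otimes\psi$ with
\[
\alpha=G_{\bt'}(g)\,\alpha_4,\qquad \psi(d)=(1-x)\tilde d_5-x(1-x')\tilde d_4,\qquad \tilde d=G_\bt(g^{-1})\,d .
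\]
By \eqref{eq:plus}, the braid $\sigma_2\sigma_3$ sends $\alpha_4$ to $e_2-e_5$. Then $\sigma_1^2$ adds $(1-m)\alpha_1$, which gives the stated vector $\alpha$.

Next, $g^{-1}=\sigma_3^{-1}\sigma_2^{-1}\sigma_1^{-2}$. Using \eqref{eq:power} with $l=-1$ and then \eqref{eq:minus} twice, one finds $\tilde d_5=d_5$ and
\[
\tilde d_4=d_2+\frac{(1-m)d_2-m(1-x)d_1}{mx}+(1-x^{-1})(d_3+d_4).
\]
For $d=\alpha_2,\alpha_3,\alpha_4$, the pair $(\tilde d_4,\tilde d_5)$ is respectively $\bigl((mx)^{-1},0\bigr)$, $(0,0)$ and $(1-x^{-1},-1)$. This proves \eqref{eq:psi}.
\end{proof}

\subsection{Two pairings}

The next proposition describes the effect of arbitrary twists along the two opposite sides $\sigma_2$ and $\sigma_4$.

\begin{prop}\label{prop:pair}
For $\lambda,\mu\in R$, let $H(\lambda,\mu)=1+\lambda\,\alpha_2\otimes\varphi_2+\mu\,\alpha_4\otimes\varphi_4$. Then
\begin{align}
\varphi_3\bigl(H(\lambda,\mu)\,\alpha\bigr)&=-(1-y)(1-y')\,(mT\lambda+\mu),\label{eq:p1}\\
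\psi\bigl(H(\lambda,\mu)\,\alpha_3\bigr)&=-(1-x)(1-x')\,(m^{-1}\lambda+T'\mu).\label{eq:p2}
\end{align}
\end{prop}

\begin{proof}
From \eqref{eq:phi} we read $\varphi_2(\alpha)=-mx(1-y)$, $\varphi_3(\alpha)=0$ and $\varphi_4(\alpha)=-(1-y')$. The left-hand side of \eqref{eq:p1} is therefore $\lambda\varphi_2(\alpha)\varphi_3(\alpha_2)+\mu\varphi_4(\alpha)\varphi_3(\alpha_4)$. Since $\psi(\alpha_3)=0$, that of \eqref{eq:p2} is $\lambda\varphi_2(\alpha_3)\psi(\alpha_2)+\mu\varphi_4(\alpha_3)\psi(\alpha_4)$. It remains to substitute \eqref{eq:table} and \eqref{eq:psi}.
\end{proof}

\subsection{Elements of the kernel}

For $j\in\Z$, define the pure braid
\begin{equation}\label{eq:beta}
\beta_j=\bigl[\,h_j\,a^2\,h_j^{-1},\ \sigma_3^2\,\bigr],\qquad h_j=\sigma_2^{-j}\sigma_4^{\,j}.
\end{equation}

\begin{prop}\label{prop:kernel}
For $j\neq0$, the braid $\beta_j$ is not trivial. Moreover, $G_\bt(\beta_j)=1$ in the following two cases:
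\begin{enumerate}
\item $j=2k+2$, $T=T'$ and $m=T^k$;
\item $x=y=x'=y'=t$ with $t\neq1$, and $m=(-t)^{j-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $h_j$ fixes $\bt$ and set $H=G_\bt(h_j)$. The two braids in the commutator \eqref{eq:beta} are represented by $1+\xi\otimes\chi$ and $1+\alpha_3\otimes\varphi_3$, with $\xi=H\alpha$ and $\chi=\psi\circ H^{-1}$. These maps commute if and only if
\begin{equation}\label{eq:comm}
\chi(\alpha_3)\ \xi\otimes\varphi_3=\varphi_3(\xi)\ \alpha_3\otimes\chi .
\end{equation}

Let first $j=2l$. By \eqref{eq:power}, $H=H([-l]_T,[l]_{T'})$ and $H^{-1}=H([l]_T,[-l]_{T'})$. If $T=T'$, Proposition \ref{prop:pair} and \eqref{eq:neg} give
\begin{align*}
\varphi_3(\xi)&=-(1-y)(1-y')\,[l]_T\,\bigl(1-mT^{1-l}\bigr),\\
\chi(\alpha_3)&=-(1-x)(1-x')\,[l]_T\,\bigl(m^{-1}-T^{1-l}\bigr).
\end{align*}
Both vanish for $m=T^{l-1}$. This proves the first case.

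Now let $x=y=x'=y'=t\neq1$. For $i=2,3,4$, formula \eqref{eq:plus} reads $G_\bt(\sigma_i)=1+(1-t)^{-1}\alpha_i\otimes\varphi_i$, and $\alpha_i$ has eigenvalue $-t$. Hence
\[
G_\bt(\sigma_i^{\,j})=1+\frac{[j]_{-t}}{1-t}\,\alpha_i\otimes\varphi_i .
\]
Proposition \ref{prop:pair}, with $T=T'=t^2$, now gives
\begin{equation}\label{eq:half}
\varphi_3(\xi)=-(1-t)\,[j]_{-t}\,\bigl(1-m(-t)^{2-j}\bigr),\qquad
\chi(\alpha_3)=-(1-t)\,[j]_{-t}\,\bigl(m^{-1}-(-t)^{2-j}\bigr).
\end{equation}
Both vanish for $m=(-t)^{j-2}$. This proves the second case.

Finally, take $R=\Q(t,m)$ with $t$ and $m$ independent, and $j\neq0$. The two scalars in \eqref{eq:half} are non-zero, so \eqref{eq:comm} would force $\xi$ to be proportional to $\alpha_3$. But the first coordinate of $\xi$ is $1-m$, whereas that of $\alpha_3$ is $0$. Thus $G_\bt(\beta_j)\neq1$, and $\beta_j$ is not trivial.
\end{proof}

\section{Any number of strands}\label{sec:n}

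\subsection{Cabling}

Divide the first positions of $\{1,\dots,n\}$ into five consecutive non-empty blocks $I_1,\dots,I_5$. Let $\kappa:P_5\to P_n$ be the homomorphism which replaces the $i$-th strand by $\#I_i$ parallel strands and leaves the remaining strands straight. It is injective, since deleting all strands except one in each block recovers the original braid.

\begin{prop}\label{prop:cable}
Let $R$ be a field, and suppose that the products $\tau_i=t_{I_i}$ are different from $1$. Then $G_\bt\circ\kappa$ is the direct sum of $G_{(\tau_1,\dots,\tau_5)}$ and of one-dimensional representations of $P_5$.
\end{prop}

\begin{proof}
To a block with parameters $c_1,\dots,c_p$ and product $\tau$, attach the vector
\[
\pi=\frac1{1-\tau}\bigl(1-c_1,\ c_1(1-c_2),\ \dots,\ c_1\cdots c_{p-1}(1-c_p)\bigr).
\]
Its coordinates add up to $1$. The space $R^p$ of the block is thus $R\pi\oplus Z$, where $Z$ consists of the vectors whose coordinates add up to $0$.

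Consider a strand with coordinate $d$ which crosses this block from left to right by positive crossings. By \eqref{eq:plus}, it adds $(1-\tau)d\,\pi$ to the vector of the block and arrives with coordinate $\tau d$. The positive crossing of two adjacent blocks therefore acts by
\[
(A,B)\mapsto\bigl(B+(1-\tau)\,|A|\,\pi,\ \tau A\bigr),
\]
where $\tau$ and $\pi$ refer to the right block and $|A|$ is the sum of the coordinates of $A$.

On the span of the five vectors $\pi$, this is the rule \eqref{eq:plus} for the parameters $\tau_i$. Each space $Z$ travels with its block and is multiplied by a scalar. A pure braid hence acts on each $Z$ by a scalar, and it fixes the coordinates outside the blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
For $\gamma\in B_n$ and $\beta\in P_n$, the matrices $G_\bt(\gamma^{-1}\beta\gamma)$ and $G_{\gamma\cdot\bt}(\beta)$ are conjugate. We can therefore assume that $I_1,\dots,I_5$ are consecutive blocks as above. We claim that $\kappa(\beta_{2k+2})$ has the required property. It is non-trivial by Proposition \ref{prop:kernel}.

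It is enough to work over the quotient $R_0$ of $\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$ by the relations \eqref{eq:tori}. These relations eliminate one variable of $I_5$ and one of $I_1$, so $R_0$ is a ring of Laurent polynomials. In its field of fractions, all the $\tau_i$ differ from $1$, and Proposition \ref{prop:cable} applies. The braid $\beta_{2k+2}$ is in the kernel of $G_{(\tau_1,\dots,\tau_5)}$ by the first case of Proposition \ref{prop:kernel}. As a commutator of pure braids, it also acts trivially on the one-dimensional summands.
\end{proof}

\subsection{Counting products}

Three distinct sets form a \emph{sunflower} if their three pairwise intersections coincide. Naslund and Sawin \cite{NS} proved that a family $\mathcal F$ of subsets of $\{1,\dots,n\}$ containing no sunflower satisfies
\begin{equation}\label{eq:NS}
\#\mathcal F\ \leq\ 3(n+1)\sum_{p\leq n/3}\binom np\ \leq\ 3(n+1)\left(\frac{3}{2^{2/3}}\right)^{n},
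\end{equation}
the second inequality being the usual entropy bound.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Sort the subsets $I$ into classes according to the pair $\bigl(t_I,\sum_{i\in I}i\bigr)$. Suppose that one class contains a sunflower. Removing the common intersection leaves three distinct and pairwise disjoint sets $P,Q,S$, with $t_P=t_Q=t_S$ and with equal sums of elements.

Because these sums are equal, none of the three sets is empty and at most one is a singleton. We can thus assume that $Q$ and $S$ each have at least two elements. Set $I_1=P$, and split $Q=I_2\sqcup I_3$ and $S=I_4\sqcup I_5$ into non-empty parts. Then \eqref{eq:tori} holds with $k=1$, and $G_\bt$ is not faithful.

Consequently, if $G_\bt$ is faithful, every class satisfies \eqref{eq:NS}. The sum $\sum_{i\in I}i$ takes at most $1+n(n+1)/2\leq(n+1)^2/2$ values. Denoting by $\Pi$ the number of products $t_I$, we obtain
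\[
2^n\ \leq\ \Pi\cdot\frac{(n+1)^2}{2}\cdot3(n+1)\left(\frac{3}{2^{2/3}}\right)^{n},
\]
which implies \eqref{eq:count}.
\end{proof}

\subsection{The Artin group of type $B_4$ and the Burau representation}

The subgroup of $B_5$ generated by $\sigma_1^2,\sigma_2,\sigma_3,\sigma_4$ is the Artin group of type $B_4$, with these elements as standard generators (see \emph{e.g.}\ \cite{KP}). It fixes every sequence $(m,t,t,t,t)$. Let $L$ be a positive integer, $R=\Q(t)$, and
\[
\bt=(-t^{L-1},t,t,t,t).
\]
The subgroup then acts on the four-dimensional space spanned by $\alpha_1,\dots,\alpha_4$. The generators act by pseudo-reflections satisfying
\[
(\sigma_1^2-1)(\sigma_1^2+t^L)=0,\qquad(\sigma_i-1)(\sigma_i+t)=0\quad(i=2,3,4).
\]
This is the reflection representation of the Iwahori--Hecke algebra of type $B_4$ in which the special generator has weight $L$. For $L=1$, it is the Burau representation of the Coxeter graph $B_4$.

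\begin{coro}\label{cor:B4}
For every even $L>0$, the reflection representation of weight $L$ of the Artin group of type $B_4$ is not faithful. Its kernel contains $\beta_{L+1}$.
\end{coro}

\begin{proof}
For $L$ even, $-t^{L-1}=(-t)^{L-1}$. Apply the second case of Proposition \ref{prop:kernel} with $j=L+1$.
\end{proof}

For instance, the kernel for $L=2$ contains
\[
\bigl[\,\sigma_2^{-3}\sigma_4^{3}\,a^2\,\sigma_4^{-3}\sigma_2^{3},\ \sigma_3^2\,\bigr],\qquad
a=\sigma_1^2\sigma_2\sigma_3\,\sigma_4\,\sigma_3^{-1}\sigma_2^{-1}\sigma_1^{-2}.
\]

\begin{rem}
Take $j=4$, so that $m=t^2$, and double the first strand. By Proposition \ref{prop:cable}, the braid $\kappa(\beta_4)$ is a non-trivial element in the kernel of the Burau representation of $B_6$. This recovers the theorem of Long and Paton {\normalfont\cite{LP}}. Bigelow's theorem for $B_5$ {\normalfont\cite{Bi}} is not recovered, since $m=t$ is not a power of $-t$.
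\end{rem}

\section{Perspectives}\label{sec:persp}

Two multiplicative relations among the parameters suffice to create a kernel in the Gassner representation, and the kernel elements come from a single family of commutators. The construction stops short of independent parameters, because the two terms in \eqref{eq:p1} no longer cancel. A natural intermediate question is whether one relation can suffice, on a subtorus where no product $t_I$ is constant. The hypersurface $t_2t_3=t_4t_5$ is a first candidate, since the subtori of Theorem \ref{thm:tori} are Zariski dense in it. The braid we obtain depends on $k$, however, so no conclusion follows at its generic point.

In type $B_4$, the odd weights are out of reach because of a sign: $-t^{L-1}$ is then not a power of $-t$. They include the case of equal parameters, which remains open together with the type $D_4$ studied in \cite{BQ}. Finally, it would be interesting to know the best constant $c$ in Theorem \ref{thm:count}. Our value uses only the relations with $k=1$.

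\end{document}
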